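\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dm}{\,\mathrm{d}m}
\newcommand{\op}{\mathrm{op}}

\title{An elementary proof of local asymptotic normality for fractional Gaussian noise under high-frequency observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Brouste and Fukasawa on the Local Asymptotic Normality (LAN) of fractional Gaussian noise observed at high frequency. The Toeplitz limit theorems behind the earlier proofs are replaced by the Cauchy--Schwarz inequality and the Weierstrass approximation theorem.
\end{abstract}

\section{Introduction}
Local Asymptotic Normality (LAN) reduces lower bounds for estimation to the same question in a Gaussian shift model \cite{IH}. For stationary Gaussian observations it goes back at least to \cite{Davies}, and criteria on the spectral density were studied in \cite{Ginovyan,Bakirov,SZ}. For fractional Gaussian noise (fGn) with a fixed sampling interval, it was established in \cite{Cohen}.

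When the sampling interval $\Delta_n$ shrinks, the scores for the Hurst parameter $H$ and the scale $\sigma$ become proportional to first order, and a diagonal normalization yields a singular information matrix \cite{Kawai}. Brouste and Fukasawa \cite{BF} found non-diagonal normalizations for which LAN holds in the following sense.

\begin{defn}
Let $\Theta\subset\mathbb{R}^d$ be open. The measures $\{P^n_\theta;\theta\in\Theta\}$ are LAN at $\theta$, with invertible rate matrices $\varphi_n$ and positive definite information matrix $I$, if there are random vectors $\zeta_n$ such that, under $P^n_\theta$, $\zeta_n\to\mathcal{N}(0,I)$ in law and
\[
\log\frac{\mathrm{d}P^n_{\theta+\varphi_nu}}{\mathrm{d}P^n_\theta}
=\langle u,\zeta_n\rangle-\frac12\langle Iu,u\rangle+o_P(1)
\quad\text{for each }u\in\mathbb{R}^d .
\]
\end{defn}

Its statistical value comes from the H\'ajek--Le Cam theorem \cite[Section II.12]{IH}. We quote the case of quadratic loss, which is used only in Section~4.

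\begin{thm}\label{thm:minimax}
Assume LAN at $\theta$ with $\varphi_n\to0$. For all estimators $\hat\theta_n$, all $w\in\mathbb{R}^d$ and all $\delta>0$,
\[
\liminf_{n\to\infty}\sup_{|\theta'-\theta|<\delta}
E_{\theta'}\big[\langle w,\varphi_n^{-1}(\hat\theta_n-\theta')\rangle^2\big]
\geq\langle w,I^{-1}w\rangle .
\]
\end{thm}

The proof in \cite{BF} expands the log-likelihood to third order and controls the terms by the arguments of \cite{Cohen}. These rest on two results about Toeplitz matrices $T_n$ with singular symbols, developed in \cite{FT,Dahlhaus,LRR}: a uniform limit theorem for traces of products of matrices $T_n(f)^{-1}T_n(g)$, and a bound on the norm of $T_n(f)^{-1/2}T_n(g)^{1/2}$. Chong and Mies \cite{CM} extend this method to triangular arrays. They also report an error in the norm bound and supply a corrected version. Simas and Wallin \cite{SW} treat related fixed-domain models by generalized locally Toeplitz theory. One could shorten \cite{BF} by rescaling the data and quoting the LAN theorem of \cite{Cohen}, but the analytic work would then remain inside the citation.

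In this paper, we prove the theorem of \cite{BF} for all $H\in(0,1)$ without any of these results. The matrix $T_n(f)^{-1}T_n(fh)$ represents multiplication by $h$ followed by an orthogonal projection in $L^2(f)$. We compute traces in the basis of exponentials, although it is not orthogonal in that space. Each diagonal entry is then a Fourier coefficient, which the Cauchy--Schwarz inequality controls as soon as $1/f$ is integrable. This one estimate gives the Fisher information, the central limit theorem and the bound on the remainder. No inverse matrix is approximated, the likelihood is never differentiated, and no derivative of $f$ in the frequency is needed.

Several ingredients are classical. Projecting multiplication operators onto polynomials, and neglecting finitely many boundary terms in the trace, belong to Szeg\H{o}'s theory \cite{GS,Simon}. Integrability of $1/f$ is Kolmogorov's minimality condition. The expansion of a Gaussian likelihood ratio in the whitened covariance perturbation is standard; see \cite{Cai} for a recent use. General statements like Theorem~\ref{thm:large} below are in the line of \cite{Ginovyan,Bakirov,SZ}, of which we have consulted only the abstracts. Our contribution is the short argument for Lemma~\ref{lem:trace} and the resulting proof of the main theorem.

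Section~2 recalls the fGn and proves a large sample expansion. The LAN property at high frequency is deduced in Section~3. Section~4 records the lower bounds for $H$ and $\sigma$.

\section{Fractional Gaussian noise and large sample theory}

Let $m(\mathrm{d}\lambda)=\mathrm{d}\lambda/2\pi$ on $[-\pi,\pi]$ and $e_j(\lambda)=e^{\sqrt{-1}j\lambda}$. For a real, even, integrable function $g$, the matrix
\[
T_n(g)=\Big(\int\overline{e_j}\,e_k\,g\dm\Big)_{1\leq j,k\leq n}
\]
is real symmetric, and it is positive definite if $g>0$ almost everywhere.

Let $B^H$ be a standard fractional Brownian motion with Hurst parameter $H\in(0,1)$. The vector $(B^H_j-B^H_{j-1})_{1\leq j\leq n}$ has law $\mathcal{N}(0,T_n(f_H))$, where (see \cite[Section 4]{Cohen})
\[
f_H(\lambda)=\Gamma(2H+1)\sin(\pi H)\,2(1-\cos\lambda)\sum_{k\in\mathbb{Z}}|\lambda+2k\pi|^{-2H-1}.
\]
Factoring out the term $k=0$ gives $f_H(\lambda)=|\lambda|^{1-2H}b(H,\lambda)$ with
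\[
b(H,\lambda)=\Gamma(2H+1)\sin(\pi H)\,\frac{2(1-\cos\lambda)}{\lambda^2}
\Big(1+\sum_{k\neq0}\Big|\frac{\lambda}{\lambda+2k\pi}\Big|^{2H+1}\Big).
\]
Since $|\lambda/(\lambda+2k\pi)|\leq1/(2|k|-1)$, this series and its termwise $H$-derivative converge locally uniformly on $(0,1)\times[-\pi,\pi]$. On that set, $b$ is therefore positive and $b$, $\partial_Hb$ are continuous. We use only two consequences.
\begin{itemize}
\item[(F1)] $f_H(\lambda)/|\lambda|^{1-2H}$ lies between two positive constants. In particular, $f_H$ and $1/f_H$ are integrable.
\item[(F2)] The function $s_H:=\partial_H\log f_H=-2\log|\lambda|+\partial_H\log b$ is continuous in $H$ for $\lambda\neq0$, is not almost everywhere constant in $\lambda$, and is $O(\log(4/|\lambda|))$ locally uniformly in $H$.
\end{itemize}

For the rest of this section, $f$ is any even, almost everywhere positive function such that $f$ and $1/f$ are integrable. Write $\|g\|_r=(\int|g|^rf\dm)^{1/r}$ for the norm of $L^r(f)$, and put $\kappa=(\int f^{-1}\dm)^{1/2}$. By the Cauchy--Schwarz inequality,
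\begin{equation}\label{eq:CS}
\int|g|\dm\leq\kappa\|g\|_2 .
\end{equation}
Let $\mathcal{H}$ be the space of real even functions in $L^4(f)$. For $h\in\mathcal{H}$, define
\[
M_n(h)=T_n(f)^{-1/2}\,T_n(fh)\,T_n(f)^{-1/2}.
\]
This real symmetric matrix is linear in $h$, and $M_n(1)$ is the identity. The Frobenius and operator norms are denoted by $\|\cdot\|_F$ and $\|\cdot\|_{\op}$.

\begin{lem}\label{lem:trace}
For every $h\in\mathcal{H}$,
\begin{equation}\label{eq:bound}
\|M_n(h)\|_F^2\leq\kappa\,n\,\|h\|_4^2 .
\end{equation}
If $h_n\to h$ in $\mathcal{H}$, then
\begin{equation}\label{eq:limit}
\frac1n\|M_n(h_n)\|_F^2\to\int h^2\dm
\quad\text{and}\quad
\frac1{\sqrt n}\|M_n(h_n)\|_{\op}\to0 .
\end{equation}
\end{lem}

\begin{proof}
Let $V_n$ be the complex span of $e_1,\dots,e_n$, and let $\Pi_n$ be the orthogonal projection of $L^2(f)$ onto $V_n$. For real $g\in L^2(f)$, the operator $R_gp=\Pi_n(gp)$ on $V_n$ is self-adjoint. By the normal equations, the matrix of $R_h$ in the basis $(e_j)$ is $T_n(f)^{-1}T_n(fh)$, which is similar to $M_n(h)$. Hence $R_h$ and $M_n(h)$ have the same eigenvalues, and $\|M_n(h)\|_F^2=\tr R_h^2$.

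Coordinates in the basis $(e_j)$ are Fourier coefficients. So, by \eqref{eq:CS}, every linear operator $R$ on $V_n$ satisfies
\begin{equation}\label{eq:key}
\tr R=\sum_{j=1}^n\int\overline{e_j}\,Re_j\dm,
\qquad
\Big|\int\overline{e_j}\,Re_j\dm\Big|\leq\kappa\|Re_j\|_2 .
\end{equation}

\noindent
Step 1) \emph{The bound.} Let $(p_k)$ be a basis of $V_n$ that is orthonormal in $L^2(f)$. Using \eqref{eq:key} for $R_{h^2}$, and twice the fact that $\Pi_n$ is a contraction, we get
\[
\tr R_h^2=\sum_{k=1}^n\|\Pi_n(hp_k)\|_2^2
\leq\sum_{k=1}^n\|hp_k\|_2^2=\tr R_{h^2}
\leq\kappa\sum_{j=1}^n\|h^2e_j\|_2=\kappa\,n\,\|h\|_4^2 .
\]

\noindent
Step 2) \emph{Polynomials.} Let $q\in\mathcal{H}$ be a trigonometric polynomial of degree $D$, and apply \eqref{eq:key} to $R_q^2$. If $2D<j\leq n-2D$, then $qe_j$ and $q^2e_j$ lie in $V_n$. Thus $R_q^2e_j=q^2e_j$, and the $j$th term equals $\int q^2\dm$. There are at most $4D$ other terms, each bounded by $\kappa\|1\|_2\sup q^2$, since $R_q$ has norm at most $\sup|q|$. Therefore
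\[
\|M_n(q)\|_F^2=n\int q^2\dm+O(1),
\qquad
\|M_n(q)\|_{\op}\leq\sup|q| .
\]

\noindent
Step 3) \emph{Approximation.} Trigonometric polynomials are dense in $L^4(f)$ by the Weierstrass theorem. Taking real and even parts, we can choose $q\in\mathcal{H}$ as in Step~2 with $\epsilon:=\sqrt\kappa\,\|h-q\|_4$ arbitrarily small. By \eqref{eq:bound} and \eqref{eq:CS},
\[
\limsup_{n\to\infty}\frac{\|M_n(h_n)-M_n(q)\|_F}{\sqrt n}\leq\epsilon,
\qquad
\Big(\int(h-q)^2\dm\Big)^{1/2}\leq\epsilon .
\]
By Step~2 and the triangle inequality, every limit point of $n^{-1/2}\|M_n(h_n)\|_F$ is within $2\epsilon$ of $(\int h^2\dm)^{1/2}$. As $\|\cdot\|_{\op}\leq\|\cdot\|_F$, we also have $\limsup n^{-1/2}\|M_n(h_n)\|_{\op}\leq\epsilon$. Letting $\epsilon\to0$ proves \eqref{eq:limit}.
\end{proof}

Let $Y_n\sim\mathcal{N}(0,T_n(f))$, so that $\xi_n=T_n(f)^{-1/2}Y_n$ is standard normal. For $h\in\mathcal{H}$, set
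\[
Q_n(h)=\frac1{2\sqrt n}\big\{\langle\xi_n,M_n(h)\xi_n\rangle-\tr M_n(h)\big\}.
\]
This variable is linear in $h$ and centered, with variance $\|M_n(h)\|_F^2/(2n)$.

\begin{thm}\label{thm:large}
Let $h_n\to h$ in $\mathcal{H}$, and suppose that $g_n=f\,(1+h_n/\sqrt n)$ is positive almost everywhere. Then $Q_n(h)\to\mathcal{N}(0,\frac12\int h^2\dm)$ in law, and
\[
\Lambda_n:=\log\frac{\mathrm{d}\mathcal{N}(0,T_n(g_n))}{\mathrm{d}\mathcal{N}(0,T_n(f))}(Y_n)
=Q_n(h)-\frac14\int h^2\dm+o_P(1).
\]
\end{thm}

\begin{proof}
By \eqref{eq:bound}, $Q_n(h_n)-Q_n(h)\to0$ in mean square, so we may replace $Q_n(h)$ by $Q_n(h_n)$ in both claims. Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $M_n(h_n)/\sqrt n$. By \eqref{eq:limit},
\[
\sum_j\mu_j^2\to\int h^2\dm,\qquad\max_j|\mu_j|\to0,
\qquad\text{and hence}\qquad\sum_j|\mu_j|^3\to0 .
\]
The coordinates $\eta_j$ of $\xi_n$ in a corresponding orthonormal eigenbasis are independent standard normal variables, and $Q_n(h_n)=\frac12\sum_j\mu_j(\eta_j^2-1)$. Lyapunov's central limit theorem gives the first claim, which is trivial if $h=0$.

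The eigenvalues of $T_n(f)^{-1/2}T_n(g_n)T_n(f)^{-1/2}$ are $1+\mu_j$, with the same eigenvectors. Thus
\begin{align*}
\Lambda_n&=\frac12\sum_j\Big\{\frac{\mu_j}{1+\mu_j}\eta_j^2-\log(1+\mu_j)\Big\}\\
&=Q_n(h_n)-\frac12\sum_j\frac{\mu_j^2}{1+\mu_j}(\eta_j^2-1)
+\frac12\sum_j\Big\{\frac{\mu_j}{1+\mu_j}-\log(1+\mu_j)\Big\}.
\end{align*}
The middle term is centered with variance $O(\sum_j\mu_j^4)\to0$. The last term is $-\frac14\sum_j\mu_j^2+O(\sum_j|\mu_j|^3)$, which tends to $-\frac14\int h^2\dm$.
\end{proof}

\section{The LAN property under high-frequency observations}

For $(H,\sigma)\in\Theta=(0,1)\times(0,\infty)$, let $P^n_{(H,\sigma)}$ be the law of
\[
X_n=\big(\sigma B^H_{j\Delta_n}-\sigma B^H_{(j-1)\Delta_n}\big)_{1\leq j\leq n},
\qquad\Delta_n\to0 .
\]
By self-similarity, $P^n_{(H,\sigma)}=\mathcal{N}(0,\sigma^2\Delta_n^{2H}T_n(f_H))$. As in \cite{BF}, put
\[
J(H)=\begin{pmatrix}2&-\int s_H\dm\\[2pt]-\int s_H\dm&\frac12\int s_H^2\dm\end{pmatrix}.
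\]
The next statement contains the main theorem of \cite{BF}. That paper assumes $\inf_nn\Delta_n>0$, which implies $\log\Delta_n=O(\log n)$, and also $\alpha,\hat\alpha\geq0$, which we do not need.

\begin{thm}\label{thm:main}
Suppose $\log\Delta_n=o(n^{1/4})$, and fix $(H,\sigma)\in\Theta$. Let
\[
\varphi_n=\begin{pmatrix}\alpha_n&\hat\alpha_n\\\beta_n&\hat\beta_n\end{pmatrix}
\]
be invertible matrices such that, for some real numbers $\alpha,\hat\alpha,\gamma,\hat\gamma$,
\begin{enumerate}
\item $\sqrt n\,\alpha_n\to\alpha$ and $\sqrt n\,\hat\alpha_n\to\hat\alpha$;
\item $\gamma_n:=\sqrt n\,(\alpha_n\log\Delta_n+\beta_n/\sigma)\to\gamma$ and
$\hat\gamma_n:=\sqrt n\,(\hat\alpha_n\log\Delta_n+\hat\beta_n/\sigma)\to\hat\gamma$;
\item $\alpha\hat\gamma-\hat\alpha\gamma\neq0$.
\end{enumerate}
Then $\{P^n_\theta;\theta\in\Theta\}$ is LAN at $(H,\sigma)$ with rate matrices $\varphi_n$ and information matrix
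\[
I(H,\sigma)=\begin{pmatrix}\gamma&-\alpha\\\hat\gamma&-\hat\alpha\end{pmatrix}
J(H)\begin{pmatrix}\gamma&\hat\gamma\\-\alpha&-\hat\alpha\end{pmatrix}.
\]
\end{thm}

\begin{proof}
We apply Section~2 with $f=f_H$, as (F1) allows. Fix $u\in\mathbb{R}^2$ and let $(H_n,\sigma_n)=(H,\sigma)+\varphi_nu$. By conditions 1 and 2,
\begin{align*}
a_n&:=\sqrt n\,(H_n-H)\to a:=\alpha u_1+\hat\alpha u_2,\\
c_n&:=\gamma_nu_1+\hat\gamma_nu_2\to c:=\gamma u_1+\hat\gamma u_2 .
\end{align*}

\noindent
Step 1) \emph{The scale.} We have
\[
x_n:=\frac{\sigma_n}{\sigma}-1=\frac{c_n-a_n\log\Delta_n}{\sqrt n}=o(n^{-1/4}).
\]
In particular, $(H_n,\sigma_n)\in\Theta$ for large $n$. The ratio $\rho_n=\sigma_n\Delta_n^{H_n}/(\sigma\Delta_n^H)$ satisfies
\begin{equation}\label{eq:scale}
\sqrt n\log\rho_n=c_n+\sqrt n\,\{\log(1+x_n)-x_n\}\to c .
\end{equation}
The rescaled observation $Y_n=X_n/(\sigma\Delta_n^H)$ has law $\mathcal{N}(0,T_n(f_H))$ under $P^n_{(H,\sigma)}$. Under $P^n_{(H_n,\sigma_n)}$ it has law $\mathcal{N}(0,T_n(g_n))$, where $g_n=\rho_n^2f_{H_n}$.

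\medskip\noindent
Step 2) \emph{The spectral perturbation.} We show that $h_n:=\sqrt n\,(g_n/f_H-1)$ converges in $\mathcal{H}$ to $h:=2c+as_H$. For $\lambda\neq0$, the mean value theorem gives
\[
\psi_n(\lambda):=\sqrt n\log\frac{g_n(\lambda)}{f_H(\lambda)}=2\sqrt n\log\rho_n+a_ns_{H'}(\lambda)
\]
for some $H'$ between $H$ and $H_n$. By \eqref{eq:scale} and (F2), $\psi_n\to h$ pointwise, and $|\psi_n(\lambda)|\leq K\log(4/|\lambda|)$ for a constant $K$ and all large $n$. Hence $h_n=\sqrt n\,(e^{\psi_n/\sqrt n}-1)\to h$ pointwise, and $|h_n|\leq|\psi_n|e^{|\psi_n|/\sqrt n}$. Once $4K/\sqrt n\leq1-H$, (F1) yields
\[
h_n^4f_H\leq K'\log^4(4/|\lambda|)\,|\lambda|^{H-1}\,|\lambda|^{1-2H}
=K'\log^4(4/|\lambda|)\,|\lambda|^{-H}.
\]
This bound is integrable, so $\|h_n-h\|_4\to0$ by dominated convergence.

\medskip\noindent
Step 3) \emph{Conclusion.} The vector
\[
\zeta_n=\big(Q_n(2\gamma+\alpha s_H),\;Q_n(2\hat\gamma+\hat\alpha s_H)\big)
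\]
does not depend on $u$, and $\langle u,\zeta_n\rangle=Q_n(h)$. Moreover,
\begin{equation}\label{eq:info}
\frac12\int h^2\dm=2c^2+2ac\int s_H\dm+\frac{a^2}2\int s_H^2\dm=\langle I(H,\sigma)u,u\rangle .
\end{equation}
The likelihood ratio is unchanged by rescaling the data, so Theorem~\ref{thm:large} gives
\[
\log\frac{\mathrm{d}P^n_{(H_n,\sigma_n)}}{\mathrm{d}P^n_{(H,\sigma)}}
=\langle u,\zeta_n\rangle-\frac12\langle I(H,\sigma)u,u\rangle+o_P(1).
\]
It also gives $\langle u,\zeta_n\rangle\to\mathcal{N}(0,\langle I(H,\sigma)u,u\rangle)$ for every $u$. Hence $\zeta_n\to\mathcal{N}(0,I(H,\sigma))$ by the Cram\'er--Wold theorem. Finally, if $u\neq0$, then $(c,a)\neq(0,0)$ by condition 3. Since $s_H$ is not constant, \eqref{eq:info} is then positive, so $I(H,\sigma)$ is positive definite.
\end{proof}

The assumption $\log\Delta_n=o(n^{1/4})$ cannot be relaxed to $O(n^{1/4})$. Indeed, suppose $(\log\Delta_n)^2/\sqrt n\to\tau\in(0,\infty)$. The limit in \eqref{eq:scale} becomes $c-\tau a^2/2$. Step~2 and Theorem~\ref{thm:large} then show that the log-likelihood ratio has a Gaussian limit with variance $\frac12\int(2c-\tau a^2+as_H)^2\dm$. This is a polynomial of degree four in $u$, whereas LAN with rate matrices $\varphi_n$ would make it quadratic.

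\section{Efficient rates of estimation}

For completeness we derive the lower bounds of \cite{BF}, using the two rate matrices chosen there. Fix $\theta=(H,\sigma)$ and $\delta>0$, assume $\log\Delta_n=o(n^{1/4})$, and let $(\hat H_n,\hat\sigma_n)$ be any estimators. Write $\theta'=(H',\sigma')$ and
\[
v_H=\det J(H)=\int s_H^2\dm-\Big(\int s_H\dm\Big)^2>0 .
\]

\subsection{The rate for $H$}
Theorem~\ref{thm:main} applies to
\[
\varphi_n=\frac1{\sqrt n}\begin{pmatrix}1&0\\-\sigma\log\Delta_n&1\end{pmatrix},
\qquad(\alpha,\hat\alpha,\gamma,\hat\gamma)=(1,0,0,1/\sigma).
\]
The first row of $\varphi_n^{-1}$ is $(\sqrt n,0)$, and the $(1,1)$ entry of $I(H,\sigma)^{-1}$ is $2/v_H$. Theorem~\ref{thm:minimax} therefore gives
\[
\liminf_{n\to\infty}\sup_{|\theta'-\theta|<\delta}n\,E_{\theta'}\big[(\hat H_n-H')^2\big]\geq\frac2{v_H}.
\]

\subsection{The rate for $\sigma$}
Theorem~\ref{thm:main} also applies, for large $n$, to
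\[
\varphi_n=\frac1{\sqrt n}\begin{pmatrix}1/\log\Delta_n&1\\0&-\sigma\log\Delta_n\end{pmatrix},
\qquad(\alpha,\hat\alpha,\gamma,\hat\gamma)=(0,1,1,0).
\]
The second row of $\varphi_n^{-1}$ is $(0,-\sqrt n/(\sigma\log\Delta_n))$, and the $(2,2)$ entry of $I(H,\sigma)^{-1}$ is $2/v_H$. Hence
\[
\liminf_{n\to\infty}\sup_{|\theta'-\theta|<\delta}\frac{n}{(\log\Delta_n)^2}\,E_{\theta'}\big[(\hat\sigma_n-\sigma')^2\big]\geq\frac{2\sigma^2}{v_H}.
\]

\begin{thebibliography}{99}
\bibitem{Bakirov} N. K. Bakirov, Local asymptotical normality for stationary Gaussian sequences with degenerate spectral density, \emph{Probl. Peredachi Inf.} 32:2 (1996), 68--76.

\bibitem{BF} A. Brouste and M. Fukasawa, Local asymptotic normality property for fractional Gaussian noise under high-frequency observations, \emph{Ann. Statist.} 46 (2018), 2045--2061; arXiv:1610.03694.

\bibitem{Cai} C. Cai, Y. Shang, W. Xiao and C. Zhang, Boundary inference for mixed fractional models under high-frequency observation: critical LAN and score tests at $H=3/4$, arXiv:2603.22888.

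\bibitem{CM} C. H. Chong and F. Mies, Likelihood asymptotics of stationary Gaussian arrays, arXiv:2502.09229.

\bibitem{Cohen} S. Cohen, F. Gamboa, C. Lacaux and J.-M. Loubes, LAN property for some fractional type Brownian motion, \emph{ALEA} 10 (2013), 91--106.

\bibitem{Dahlhaus} R. Dahlhaus, Efficient parameter estimation for self-similar processes, \emph{Ann. Statist.} 17 (1989), 1749--1766; correction, 34 (2006), 1045--1047.

\bibitem{Davies} R. B. Davies, Asymptotic inference in stationary Gaussian time-series, \emph{Adv. Appl. Probab.} 5 (1973), 469--497.

\bibitem{FT} R. Fox and M. S. Taqqu, Central limit theorems for quadratic forms in random variables having long-range dependence, \emph{Probab. Theory Related Fields} 74 (1987), 213--240.

\bibitem{Ginovyan} M. S. Ginovyan, Local asymptotically normality of the Gaussian family of distribution, \emph{Zap. Nauchn. Sem. LOMI} 136 (1984), 13--26.

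\bibitem{GS} U. Grenander and G. Szeg\H{o}, \emph{Toeplitz Forms and Their Applications}, University of California Press, 1958.

\bibitem{IH} I. A. Ibragimov and R. Z. Has'minskii, \emph{Statistical Estimation: Asymptotic Theory}, Springer, 1981.

\bibitem{Kawai} R. Kawai, Fisher information for fractional Brownian motion under high-frequency discrete sampling, \emph{Comm. Statist. Theory Methods} 42 (2013), 1628--1636.

\bibitem{LRR} O. Lieberman, R. Rosemarin and J. Rousseau, Asymptotic theory for maximum likelihood estimation of the memory parameter in stationary Gaussian processes, \emph{Econometric Theory} 28 (2012), 457--470.

\bibitem{SW} A. B. Simas and J. Wallin, Local asymptotic normality for spectral-tail likelihoods under fixed-domain sampling, arXiv:2610.09105.

\bibitem{Simon} B. Simon, Weak convergence of CD kernels and applications, \emph{Duke Math. J.} 146 (2009), 305--330.

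\bibitem{SZ} V. N. Solev and A. Zerbet, Conditions of the local asymptotic normality for Gaussian stationary random processes, \emph{Zap. Nauchn. Sem. POMI} 278 (2001), 225--247.
\end{thebibliography}

\end{document}
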